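\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[ ]{Super duality and positive characters of Kac-Moody algebras of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Super duality produces a semisimple tensor category of modules over a Lie superalgebra from a Kac-Moody algebra whose Dynkin diagram ends in an infinite ray of type $A$. We prove a converse at the level of positive characters. For a symmetrizable Kac-Moody algebra whose diagram consists of an arbitrary finite part and finitely many rays, we show that a non-negative multiplicative function on the integrable highest weight modules, subject to a moment condition on the Casimir operator, is obtained by a super specialization of Schur functions along rays. This extends the Edrei-Thoma theorem to algebras such as $E_\infty$. For any locally finite diagram, we show that an infinite connected subdiagram on which such a function has no even variables is a ray, unless the function vanishes there. As an application, we determine all the positive characters of Kwon's category $\mc{O}^{int}_q(m|n)$ of type $D$.
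\end{abstract}

\maketitle

\section{Introduction}

In \cite{K1,K2}, Kwon studied a semisimple tensor category $\mc{O}^{int}_q(m|n)$ of modules over a quantum ortho-symplectic superalgebra, and constructed crystal bases of its objects. Its irreducible characters come from a classical Lie algebra of infinite rank through super duality \cite{CLW}. One expands an integrable character in Schur functions along the infinite ray of type $A$ in the Dynkin diagram, and evaluates these functions in $m$ even and $n$ odd variables. Cheng, Kwon and Wang \cite{CKW} obtained semisimple tensor categories in the same way for a large class of Kac-Moody superalgebras, and \cite{K2} raises the question of how far this picture extends.

We study the converse question. Does a Kac-Moody algebra $\g$ of infinite rank have positive characters which are not explained by super duality, and can another diagram play the role of the ray? By a positive character, or {\em dimension function}, we mean a non-negative function on the integrable highest weight modules which is multiplicative for tensor products (Definition \ref{df:dim}). The characters of $\mc{O}^{int}_q(m|n)$ at a positive point of convergence give an example. When the whole diagram is a ray, the answer is the theorem of Edrei and Thoma \cite{E,T}: the Schur-positive specializations are the super specializations and their limits.

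In this paper, we give the answer for a symmetrizable $\g$ whose diagram consists of any finite part and finitely many rays. We prove that every tempered dimension function is obtained by restricting to a Levi subalgebra and applying Edrei-Thoma specializations along rays (Theorem \ref{main}). Here tempered means that the Casimir operator has finite trace on the tensor square of each fundamental module. For a given Levi subalgebra, we find an explicit set of parameters for which the correspondence is bijective, together with its inverse (Theorem \ref{bijection}). It follows that the modules killed by such a function are described by the hook conditions of \cite{BR} (Corollary \ref{kernel}).

The main ingredient is Theorem \ref{rigidity}, which holds for every locally finite diagram. On a ray, the absence of even variables shows itself in the superexponential decay of the function on the multiples of each fundamental weight. We prove that such a decay on a connected subdiagram, where the function is not zero, forces the Cartan matrix to have a non-negative Green function. Only the ray and the diagrams of finite type have one. This explains why a ray is needed in super duality. The other ingredient is a descent of dimension functions to Levi subalgebras (Theorem \ref{descent}). Since tensor products are infinite direct sums, the difficulty there is to show that no mass escapes to infinite depth.

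For finite-dimensional $\g$, the description of positive characters by points of the torus is known; see Handelman \cite{H} and Lecouvey-Tarrago \cite{LT}. Lecouvey, Lesigne and Peyre \cite{LLP} studied the random walks attached to torus points for Kac-Moody algebras of finite rank. For the two-sided diagram of type $A$ and for $D_\infty$, our problem corresponds under Howe duality to the known description of the extreme characters of $U(\infty)$ and $O(\infty)$ \cite{V,B,OO}. We know of no earlier classification in infinite rank outside the classical types. Of these results, we use only the Edrei-Thoma theorem. The extreme point argument in Section \ref{sec:descent} is that of the ring theorem of Kerov and Vershik \cite{KV}, and the cutting of paths in Proposition \ref{growth} is borrowed from standard monomial theory.

Temperedness is not assumed in Theorems \ref{descent} and \ref{bijection}. We prove that it is automatic for $D_\infty$, so that the classification for $\mc{O}^{int}_q(m|n)$ is unconditional (Corollary \ref{osp}). We do not know whether it is automatic in general.

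Here is a plan of the paper. Section 2 fixes the notation and proves two lemmas on integrable modules. Section 3 introduces dimension functions and their parameters, and Section 4 establishes the descent. Section 5 contains the classification and its application to type $D$. The proof of Theorem \ref{rigidity} is postponed to Section 6.

\section{Kac-Moody algebras of infinite rank and the category $\mc{O}^{int}$}

\subsection{Notations}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, where $I$ is countable and each node of the Dynkin diagram has finitely many neighbors. We identify a subset of $I$ with its diagram, and fix the following data:
\begin{itemize}
\item[$\cdot$] $d_i\in\mathbb{Q}_{>0}$ such that $(d_ia_{ij})$ is symmetric,
\item[$\cdot$] $P$ : a countable free abelian group, the weight lattice,
\item[$\cdot$] $\alpha_i\in P$ : linearly independent simple roots, with $Q_+=\sum_i\Z_{\geq0}\alpha_i$,
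\item[$\cdot$] $h_i\in{\rm Hom}(P,\Z)$ : simple coroots, such that $\langle h_i,\alpha_j\rangle=a_{ij}$ and each $\eta\in P$ has finitely many non-zero {\em labels} $\langle h_i,\eta\rangle$,
\item[$\cdot$] $\La_i\in P$ : fundamental weights, with $\langle h_j,\La_i\rangle=\delta_{ij}$,
\item[$\cdot$] $P^+$ : the set of weights with non-negative labels,
\item[$\cdot$] $(\beta|\eta)=\sum_i b_id_i\langle h_i,\eta\rangle$ and $(\beta|\rho)=\sum_ib_id_i$ for $\beta=\sum_ib_i\alpha_i$.
\end{itemize}

A {\em ray} is a subset $R=\{r_1,r_2,\ldots\}$ of $I$ with $a_{r_kr_l}=-1$ for $|k-l|=1$ and $a_{r_kr_l}=0$ for $|k-l|>1$. We say that $I$ has {\em finitely many tails} if the complement of some finite subset has finitely many connected components, all of which are rays. A diagram of finite type is understood to be finite.

Let $\g$ be the Kac-Moody algebra with generators $e_i,f_i,h_i$ $(i\in I)$. Let $\mc{O}^{int}$ be the category of integrable $P$-graded $\g$-modules with finite-dimensional weight spaces, whose weights lie in finitely many sets $\la-Q_+$. It is semisimple with irreducible objects $L(\la)$ $(\la\in P^+)$. Each $L(\la)$ has a positive definite contravariant form, for which we take the highest weight vector $v_\la$ to be a unit vector \cite[Chapters 10 and 11]{Kac}. These facts, and the others that we quote on integrable modules and their crystals, carry over from finite rank, because the weights between $\la-\beta$ and $\la$ involve only the finite subdiagram supporting $\beta$.

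\subsection{Levi subalgebras}\label{subsec:levi}
Let $J\subset I$ be finite, and put
\begin{equation*}
Y=I\setminus J,\qquad \La=\sum_{j\in J}\La_j .
\end{equation*}
We define $\g_Y$, $P_Y^+$ and $L_Y(\eta)$ as above, using the index set $Y$ and the same lattice $P$. Let $P^0_Y$ be the group of weights whose labels on $Y$ are zero. For $\zeta\in P_Y^0$, for instance $\zeta=\La$, the module $L_Y(\zeta)$ is one-dimensional.

In a tensor product of irreducible $\g$-modules with highest weight $\la$, we say that the weight $\la-\sum_ib_i\alpha_i$ has {\em depth} $\sum_{j\in J}b_j$. We write $M_k$, $M_{\leq k}$ and $M_{>k}$ for the parts of such a module $M$ of the indicated depth. They are $\g_Y$-modules. The depth of an irreducible constituent is that of its highest weight. Put $U=\bigoplus_{j\in J}L_Y(-\alpha_j)$, which is the $\g_Y$-submodule of $\g$ generated by the $f_j$ $(j\in J)$.

\begin{lem}\label{levi}
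Let $V=L(\la)$ and $k,N\geq0$.
\begin{itemize}
\item[(1)] $V_0=L_Y(\la)$, and $V_k$ is a summand of $U^{\otimes k}\otimes V_0$.
\item[(2)] Let $\mu\in P^+$ satisfy $\langle h_j,\mu\rangle\geq k$ for $j\in J$. Then the $\g$-constituents of depth $k$ in $L(\mu)\otimes V$ and the $\g_Y$-constituents of $L_Y(\mu)\otimes V_k$ have the same highest weights, counted with multiplicity.
\item[(3)] $L(N\La)\otimes L_Y(\la)$ is a summand of the $\g_Y$-module $L(N\La+\la)$.
\item[(4)] If the eigenvalues of the $h_j$ $(j\in J)$ on $V_0$ are at most $N$, then $V$ is a summand of the $\g_Y$-module $L(N\La)\otimes L_Y(\la-N\La)$.
\end{itemize}
\end{lem}
\pf Let $\mf u$ be the subalgebra generated by $U$. Then $V_0$ generates $V$ over $\mf u$, and (1) follows by complete reducibility.

By the Littlewood-Richardson rule \cite{L1}, the constituents of $L(\mu)\otimes V$ correspond to the elements $b$ of the crystal of $V$ with $\ve_i(b)\leq\langle h_i,\mu\rangle$ for all $i\in I$. The same holds for $\g_Y$ with $i\in Y$. If $b$ has depth $k$, then $\ve_j(b)\leq k$ for $j\in J$. This gives (2).

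For (3), project $L(N\La+\la)\subset L(N\La)\otimes V$ to $L(N\La)\otimes V_0$. The image contains $v_{N\La}\otimes V_0$ and is stable under $\mf u$ acting on the first factor. So the projection is onto.

In (4), both modules are quotients of the free $\mf u$-module on $V_0$. For the second module, the kernel is generated over $\g_Y\ltimes\mf u$ by $f_j^{N+1}V_0$ $(j\in J)$, by the presentation of $L(N\La)$ in \cite[Corollary 10.4]{Kac}. These vectors vanish in $V$, since $e_jV_0=0$. \qed

\subsection{Casimir operator}
For $\la,\nu\in P^+$ with $\beta=\la-\nu\in Q_+$, put
\begin{equation}\label{c}
c_\la(\nu)=(\beta\,|\,\la+\nu+2\rho)\ \geq\ (\beta|\la).
\end{equation}
This is the difference of the Casimir eigenvalues at $\la$ and $\nu$. Let $D$ be the operator on $L(\la_1)\otimes\cdots\otimes L(\la_n)$ acting on each constituent $L(\nu)$ by $c_{\la_1+\cdots+\la_n}(\nu)$. Let $D_{kl}$ be the corresponding operator on the $k$th and $l$th factors. The formula for the Casimir operator \cite[Section 2.5]{Kac} gives
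\begin{equation}\label{D}
D=\sum_{k<l}D_{kl},\qquad
\big(D(v_\la\otimes u),v_\la\otimes u\big)=2(\beta|\la)\,(u,u)\quad\text{for } u\in L(\mu)_{\mu-\beta}.
\end{equation}

Given $J$, we rescale all the $d_i$ by a common factor so that $d_j\geq1$ for $j\in J$.

\begin{lem}\label{tight}
Let $V=L(\la)$, and let $W^{(k)}$ be the sum of the constituents of $L(\La)\otimes V$ on which $D>k$.
\begin{itemize}
\item[(1)] $L_Y(\La)\otimes V_{>k}$ is a summand of the $\g_Y$-module $W^{(k)}$.
\item[(2)] For $N\geq1$, the sum of the constituents of depth $>k$ in $L(N\La)\otimes V$ is a summand of $L((N-1)\La)\otimes W^{(k)}$.
\end{itemize}
\end{lem}
\pf Let $p:L(\La)\otimes V\to W^{(k)}$ be the orthogonal projection. It is $\g$-linear, and $(Dw,w)\leq k(w,w)$ on its kernel. By \eqref{D}, this kernel contains no non-zero weight vector of $v_\La\otimes V_{>k}$. This proves (1).

For (2), regard $L(N\La)$ as a space of symmetric tensors in $L(\La)^{\otimes N}$, contained in $L((N-1)\La)\otimes L(\La)$. Let $w\neq0$ belong to the $L(\nu)$-isotypic part of $L(N\La)\otimes V$, where $\nu$ has depth $>k$. We have $D_{ab}w=0$ for $a<b\leq N$. Hence by symmetry, \eqref{D} and \eqref{c},
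\begin{equation*}
N(D_{N,N+1}w,w)=c_{N\La+\la}(\nu)(w,w)>Nk(w,w).
\end{equation*}
Therefore $(1\otimes p)w\neq0$. \qed

\section{Dimension functions}

\subsection{Definitions}
For a function $\phi:P^+\to\R_{\geq0}$ and a direct sum $M$ of irreducible modules, put $\phi(M)=\sum_\nu[M:L(\nu)]\,\phi(\nu)\in[0,\infty]$. We use the same notation for a function $\psi$ on $P_Y^+$ and a $\g_Y$-module. In particular, $\psi(L(\la))$ is defined by restriction to $\g_Y$.

\begin{df}\label{df:dim}{\rm
A {\em dimension function} of $\g$ is a function $\phi:P^+\to\R_{\geq0}$ such that $\phi(0)=1$ and
\begin{equation*}
\phi(L(\la)\otimes L(\mu))=\phi(\la)\phi(\mu)\qquad(\la,\mu\in P^+).
\end{equation*}
Put $\tau(\la,\mu)=\sum_\nu[L(\la)\otimes L(\mu):L(\nu)]\,c_{\la+\mu}(\nu)\phi(\nu)$. We say that $\phi$ is {\em tempered} if $\tau(\La_i,\La_i)<\infty$ for all $i\in I$.}
\end{df}

Let $\phi$ be a dimension function. Since $\phi(\la+\mu)\leq\phi(\la)\phi(\mu)$, it has a {\em growth rate}
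\begin{equation*}
\varrho_\phi(\la)=\lim_{N\to\infty}\phi(N\la)^{1/N}=\inf_{N\geq1}\phi(N\la)^{1/N}.
\end{equation*}
Let $\la_1,\ldots,\la_n\in P^+$, with sum $\la$. The constituents of $\bigotimes_lL_Y(\la_l)$ correspond to those of depth $0$ in $\bigotimes_lL(\la_l)$. So their highest weights lie in $P^+$, and
\begin{equation}\label{domination}
\sum_\nu\Big[\bigotimes_lL_Y(\la_l):L_Y(\nu)\Big]\phi(\nu)\leq\prod_l\phi(\la_l).
\end{equation}
Taking the trace of $D=\sum D_{kl}$ on each multiplicity space, we also get
\begin{equation}\label{trace}
\sum_\nu\Big[\bigotimes_lL(\la_l):L(\nu)\Big]c_\la(\nu)\phi(\nu)=\sum_{k<l}\tau(\la_k,\la_l)\prod_{p\neq k,l}\phi(\la_p).
\end{equation}

\subsection{Thoma parameters}
A {\em Thoma parameter} is a triple $\om=(x,y,\gamma)$, where $\gamma\geq0$, and $x=(x_1\geq x_2\geq\cdots)$ and $y=(y_1\geq y_2\geq\cdots)$ are summable non-negative sequences. It defines a homomorphism $f\mapsto f(\om)$ from the ring of symmetric functions to $\R$ by
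\begin{equation*}
\sum_{n\geq0}s_{(n)}(\om)z^n=e^{\gamma z}\prod_{k\geq1}\frac{1+y_kz}{1-x_kz}.
\end{equation*}
The Edrei-Thoma theorem \cite{E,T} states that this is a bijection from Thoma parameters onto the homomorphisms which are non-negative on all Schur functions $s_\mu$.

We say that $\om$ is {\em of type $(m|n)$} if $\gamma=0$, and $x$ and $y$ have exactly $m<\infty$ and $n<\infty$ non-zero terms. Then $s_\mu(\om)$ is a value of the super Schur function of \cite{BR}, and it is zero exactly when $\mu_{m+1}>n$. For all other $\om$, every $s_\mu(\om)$ is positive.

\begin{lem}\label{schur}
Given $\om$, $p\geq1$ and $\ve>0$, there is a constant $C$ such that
\begin{equation*}
\prod_kx_k^{\mu_k}\leq s_\mu(\om)\leq C\prod_k(x_k+\ve)^{\mu_k}
\end{equation*}
for all partitions $\mu$ with at most $p$ rows.
\end{lem}
\pf Choose $q\geq p$ with $x_{q+1}<\ve/2$, and let $\om'$ be $\om$ with $x_1,\ldots,x_q$ removed. Then $s_\mu(\om)=\sum_{\kappa\subset\mu}s_\kappa(x_1,\ldots,x_q)s_{\mu/\kappa}(\om')$, which gives the lower bound. The generating series for $\om'$ converges at $z=2/\ve$, so
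$s_{\mu/\kappa}(\om')\leq\prod_{k\leq p}s_{(\mu_k-\kappa_k)}(\om')\leq C'(\ve/2)^{|\mu|-|\kappa|}$.
Each monomial of $s_\kappa(x_1,\ldots,x_q)$ is at most $\prod_kx_k^{\kappa_k}$. Hence $s_\mu(\om)$ is at most $\prod_k(x_k+\ve/2)^{\mu_k}$ times a polynomial in $|\mu|$. \qed

\subsection{Thoma data}
Suppose that $I$ has finitely many tails. We call $Y=I\setminus J$ {\em admissible} if $J$ is finite and no component of $Y$ is of finite type. Let $Z$ be the union of the components of $Y$ which are not rays. Below, $R=\{r_1,r_2,\ldots\}$ runs over the other components.

For each $R$, choose $\epsilon_{R,1}\in P$ with $\langle h_i,\epsilon_{R,1}\rangle=\delta_{i,r_1}$ for $i\in Y$, and put $\epsilon_{R,k+1}=\epsilon_{R,k}-\alpha_{r_k}$. For $\eta\in P$, let
\begin{equation*}
\mu_R(\eta)_k=\sum_{l\geq k}\langle h_{r_l},\eta\rangle,\qquad
\eta^\circ=\eta-\sum_{R,k}\mu_R(\eta)_k\,\epsilon_{R,k}.
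\end{equation*}
Both are linear in $\eta$, and $\mu_R(\eta)$ is a partition when $\eta\in P_Y^+$. We say that $\eta$ {\em vanishes on $Z$} if its labels on $Z$ are zero. In that case $\eta^\circ\in P_Y^0$.

\begin{df}{\rm
A {\em Thoma datum} $\Theta$ for $Y$ consists of a group homomorphism $t:P^0_Y\to\R_{>0}$ and a Thoma parameter $\om_R=(x_R,y_R,\gamma_R)$ for each $R$. For $\eta\in P_Y^+$ and $\la\in P^+$, put
\begin{equation*}
\psi_\Theta(\eta)=\begin{cases}t(\eta^\circ)\prod_Rs_{\mu_R(\eta)}(\om_R),&\text{if $\eta$ vanishes on $Z$},\\ 0,&\text{otherwise},\end{cases}
\qquad \phi_\Theta(\la)=\psi_\Theta(L(\la)).
\end{equation*}
We call $\Theta$ {\em convergent} if $\phi_\Theta(\La)<\infty$. We call it {\em dominant} if for each $j\in J$ not adjacent to $Z$,
\begin{equation*}
\theta_j:=t\big((-\alpha_j)^\circ\big)\prod_{R,k}x_{R,k}^{\ \mu_R(-\alpha_j)_k}\ \leq\ 1 .
\end{equation*}}
\end{df}

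Thus $\phi_\Theta(\la)$ is obtained from the character of $L(\la)$ by taking $\g_Z$-invariants, expanding in Schur functions along the rays, and specializing.

\begin{lem}\label{data}\mbox{}
\begin{itemize}
\item[(1)] If $\eta\in P_Y^+$ does not vanish on $Z$, then neither does the highest weight of any constituent of $L_Y(\eta)\otimes L_Y(\eta')$.
\item[(2)] The map $\Theta\mapsto\psi_\Theta$ is a bijection onto the dimension functions $\psi$ of $\g_Y$ with $\psi(\La_i)=0$ for $i\in Z$.
\item[(3)] For $\la\in P^+$, we have $\phi_\Theta(\la)=0$ if and only if $\psi_\Theta(\la)=0$.
\item[(4)] If $\Theta$ is convergent, then $\phi_\Theta$ is a dimension function of $\g$.
\end{itemize}
\end{lem}
\pf (1) Let $C$ be a component of $Z$ on which $\eta$ has a non-zero label. Since $C$ is not of finite type, $L_Y(\eta)$ is a sum of infinite-dimensional irreducible $\g_C$-modules. A non-zero $\g_C$-invariant vector in the tensor product would give a non-zero finite-dimensional $\g_C$-submodule of $L_Y(\eta)$.

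(2) If $\psi(\La_i)=0$ for $i\in Z$, then $\psi(\eta)=0$ unless $\eta$ vanishes on $Z$. By (1), it remains to consider the modules whose highest weights vanish on $Z$. Their Grothendieck ring is the tensor product of $\Z[P_Y^0]$ and one ring of symmetric functions for each $R$, where $L_Y(\eta)$ corresponds to $e^{\eta^\circ}\prod_Rs_{\mu_R(\eta)}$. So the Edrei-Thoma theorem applies.

(3) By Lemma \ref{levi}(1), we have $\psi_\Theta(L(\la)_k)\leq\psi_\Theta(U)^k\psi_\Theta(\la)$, with equality for $k=0$.

(4) Restriction commutes with tensor products, so we only need $\phi_\Theta(\la)<\infty$. By (3), we may assume that $\la$ vanishes on $Z$. Each weight of $L_Y(\la)$ is then the sum of $\la^\circ$ and a fixed number of $\epsilon_{R,k}$'s, and its labels on $J$ are bounded. For large $N$, Lemma \ref{levi}(4) gives $\phi_\Theta(\la)\leq\phi_\Theta(\La)^N\psi_\Theta(\la-N\La)$. \qed

\begin{ex}{\rm
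The diagram $E_\infty$ consists of a ray $R$ and a node $0$ joined to $r_3$. For $Y=R$, we have $\mu_R(-\alpha_0)=(1,1,1)$. Put $z=t((-\alpha_0)^\circ)$. Then $\Theta$ is dominant when $zx_1x_2x_3\leq1$. It is both dominant and convergent as soon as $zs_{(1,1,1)}(\om_R)<1$.}
\end{ex}

\begin{rem}{\rm
(1) In general, $\Theta$ is dominant and convergent if $\psi_\Theta(U)<1$. This can always be achieved by multiplying $\psi_\Theta$ by a positive character of $P$ which is $1$ on the $\alpha_i$ $(i\in Y)$ and small on the $-\alpha_j$ $(j\in J)$. So all Thoma parameters occur, up to scaling. These $\phi_\Theta$ are tempered. Indeed, comparison with a slightly larger character shows that the constituents of depth $k$ in $L(\La_i)^{\otimes2}$ contribute an exponentially small amount to $\phi_\Theta(\La_i)^2$, while $c_{2\La_i}(\nu)=O(k^2)$ for those which contribute.

(2) When $Y$ is a single ray and $\om_R$ is of type $(m|n)$, the passage from ${\rm ch}\,L(\la)$ to $\phi_\Theta(\la)$ is the substitution of super Schur functions for Schur functions by which super duality acts on characters \cite{CLW,CKW}.}
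\end{rem}

\section{Descent to a Levi subalgebra}\label{sec:descent}

In this section $I$ is arbitrary, $J$ is finite and non-empty, and $Y$ and $\La$ are as in Section \ref{subsec:levi}. Let $\phi$ be a dimension function of $\g$ with $\varrho:=\varrho_\phi(\La)>0$. Let $\mathscr C$ be the convex set of functions $\psi:P_Y^+\to\R_{\geq0}$ such that for all $\la\in P^+$ and $\eta\in P^+_Y$,
\begin{itemize}
\item[(C1)] $\psi(\eta+\La)=\varrho\,\psi(\eta)$,
\item[(C2)] $\psi(L(\la)\otimes L_Y(\eta))\leq\phi(\la)\psi(\eta)$,
\item[(C3)] $\psi(L(\la))=\phi(\la)$.
\end{itemize}
By (C3), we have $\psi(0)=1$, and $\psi\leq\phi$ on $P^+$.

\begin{lem}\label{compact}
The set $\mathscr C$ is compact for pointwise convergence. It has an element $\psi^*$ such that $\psi^*(\mu)\geq\inf_{N\geq0}\phi(N\La+\mu)/\phi(N\La)$ for $\mu\in P^+$.
\end{lem}
\pf Fix $V=L(\la)$. With $W^{(k)}$ as in Lemma \ref{tight}, put $\delta_k=\phi(W^{(k)})$. Since $\phi(L(\La)\otimes V)$ is finite, $\delta_k\to0$. Also $2\La-\alpha_j\in P^+$ for $j\in J$. So Lemma \ref{levi}(1) and \eqref{domination} show that $\xi+2k\La\in P^+$ for each constituent $L_Y(\xi)$ of $V_{\leq k}$, and that
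\begin{equation}\label{summable}
\sum_\xi[V_{\leq k}:L_Y(\xi)]\,\phi(\xi+2k\La)<\infty .
\end{equation}

Each coordinate is bounded on $\mathscr C$, by (C1) and $\psi\leq\phi$. The conditions (C1) and (C2) pass to pointwise limits, the latter by Fatou's lemma. By \eqref{summable} and dominated convergence, $\psi(V_{\leq k})$ passes to the limit as well. By Lemma \ref{tight}(1) and (C3), we have $\varrho\,\psi(V_{>k})\leq\delta_k$ uniformly on $\mathscr C$. Hence (C3) passes to limits, and $\mathscr C$ is compact.

Put $G(s)=\sum_{N\geq0}s^N\phi(N\La)$ for $0<s<1/\varrho$. Since $\phi(N\La)\geq\varrho^N$, we have $G(s)\to\infty$ as $s\to1/\varrho$. For $\mu\in P^+$, let
\begin{equation*}
\psi_s(\mu)=\frac1{G(s)}\sum_{N\geq0}s^N\phi(N\La+\mu)\ \leq\ \phi(\mu).
\end{equation*}
Let $\psi^*$ be a pointwise limit of $\psi_s$ along a sequence $s\to1/\varrho$. It satisfies the asserted inequality, and $\psi^*(0)=1$. The identity $\psi_s(\mu)=\phi(\mu)/G(s)+s\psi_s(\mu+\La)$ gives (C1) on $P^+$, and we extend $\psi^*$ to $P_Y^+$ by (C1). Whenever $c\geq 0$ and $\xi+c\La\in P^+$, we then have
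\begin{equation}\label{abel}
\frac1{G(s)}\sum_{N\geq c}s^N\phi(N\La+\xi)=s^c\psi_s(\xi+c\La)\longrightarrow\psi^*(\xi).
\end{equation}

For $\eta\in P^+$ and $N\geq k$, Lemma \ref{levi}(2) gives
\begin{equation*}
\phi(\la)\phi(N\La+\eta)\geq\sum_\xi[V_{\leq k}\otimes L_Y(\eta):L_Y(\xi)]\,\phi(N\La+\xi).
\end{equation*}
By \eqref{abel} and Fatou's lemma, $\psi^*$ satisfies (C2) for $\eta\in P^+$, and hence for all $\eta$ by (C1). In particular $\psi^*(V)\leq\phi(\la)$.

In the other direction, Lemmas \ref{levi}(2) and \ref{tight}(2) give, for $N\geq 2k\geq2$,
\begin{equation*}
\phi(\la)\phi(N\La)\leq\sum_\xi[V_{\leq k}:L_Y(\xi)]\,\phi(N\La+\xi)+\delta_k\,\phi((N-1)\La).
\end{equation*}
Apply \eqref{abel} with $c=2k$. The convergence is dominated by \eqref{summable}, so $\phi(\la)\leq\psi^*(V_{\leq k})+\delta_k/\varrho$. Letting $k\to\infty$, we obtain (C3). \qed

\begin{thm}\label{descent}
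Let $\phi$ be a dimension function of $\g$ with $\varrho_\phi(\La)>0$. There is a unique dimension function $\psi$ of $\g_Y$ such that $\psi(\La)=\varrho_\phi(\La)$ and $\psi(L(\la))=\phi(\la)$ for $\la\in P^+$. It satisfies
\begin{equation}\label{inversion}
\psi(\mu)=\inf_{N\geq0}\frac{\phi(N\La+\mu)}{\phi(N\La)}\qquad(\mu\in P^+).
\end{equation}
If $\phi$ is tempered, then so is $\psi$.
\end{thm}
\pf We first note that equality holds in (C2) for each $\psi\in\mathscr C$. Indeed, let $\mu\in P^+$, and sum (C2) over the $\g_Y$-constituents of $L(\mu)$. By (C3), both sums are equal to $\phi(\la)\phi(\mu)$. So equality holds for $\eta=\mu$, and then for all $\eta$ by (C1).

By Lemma \ref{compact} and the Krein-Milman theorem, $\mathscr C$ has an extreme point $\psi$. For $\mu\in P^+$, write $L(\mu)=M'\oplus M''$ over $\g_Y$ with $M'=L_Y(\mu)$. For $M\in\{M',M''\}$, put $\psi_M(\eta)=\psi(M\otimes L_Y(\eta))$. Then $\psi_{M'}+\psi_{M''}=\phi(\mu)\psi$, and each $\psi_M$ satisfies (C1), and (C2) with equality. In particular,
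\begin{equation*}
\psi_M(L(\la))=\phi(\la)\psi(M)\qquad(\la\in P^+).
\end{equation*}
Hence $\psi_M=0$ if $\psi(M)=0$, and $\psi_M/\psi(M)\in\mathscr C$ otherwise. As $\psi$ is extreme, we get $\psi_{M'}=\psi(\mu)\psi$ in all cases. Together with (C1), this says that $\psi$ is a dimension function of $\g_Y$. This proves the existence.

Let $\psi$ be any dimension function as in the statement. By Lemma \ref{levi}(3), we have $\phi(N\La)\psi(\mu)\leq\phi(N\La+\mu)$. So the infimum in \eqref{inversion} lies between $\psi(\mu)$ and $\psi^*(\mu)$, and $\psi\leq\psi^*$ on $P_Y^+$ by (C1). But $\psi(L(\mu))=\phi(\mu)=\psi^*(L(\mu))$. Therefore $\psi(\mu)=\psi^*(\mu)$, which proves \eqref{inversion} and the uniqueness.

Finally, for $i\in Y$, the constituents of $L_Y(\La_i)^{\otimes2}$ correspond to those of depth $0$ in $L(\La_i)^{\otimes2}$, with the same values of $c_{2\La_i}$. The last assertion follows from $\psi\leq\phi$. \qed

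\section{Classification of dimension functions}

\subsection{Dominant Thoma data}
Suppose that $I$ has finitely many tails and $Y$ is admissible.

\begin{prop}\label{growth}
A convergent Thoma datum $\Theta$ is dominant if and only if $\varrho_{\phi_\Theta}(\La)=t(\La)$.
\end{prop}
\pf Write $\psi=\psi_\Theta$ and $\phi=\phi_\Theta$. Clearly $\phi(N\La)\geq t(\La)^N$. For $j\in J$, the vector $f_j^Nv_{N\La}$ generates $L_Y(N\La-N\alpha_j)$. So Lemma \ref{schur} gives
\begin{equation}\label{extremal}
\phi(N\La)\geq\psi(N\La-N\alpha_j)\geq t(\La)^N\theta_j^N
\end{equation}
when $j$ is not adjacent to $Z$. This proves the ``if'' part. Suppose now that $\Theta$ is dominant.

{\em Step 1}. Let $B(N\La)$ be the crystal of Lakshmibai-Seshadri paths of shape $N\La$ \cite{L1,L2}. The directions of such a path form a decreasing sequence in the Bruhat order on the Weyl group orbit of $\La$. A root operator with index $i$ either keeps the initial direction or applies the $i$th simple reflection to it. If we cut a path at the times $1/N,\ldots,k/N$, then the integrality conditions defining these paths show that we get $k$ paths in $B(\La)$ followed by one in $B((N-k)\La)$. The root operators act on the concatenation by the tensor product rule.

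Let $\Sigma_0$ be a finite lower ideal in the orbit, and let $\Sigma$ be its saturation under the Weyl group of $\g_Y$. By the lifting property of the Bruhat order, $\Sigma$ is a lower ideal. The paths in $B(N\La)$ with initial direction in $\Sigma$ form the crystal of a $\g_Y$-module $M^{(N)}$, where $M^{(0)}$ is trivial. The remaining paths in $B(\La)$ form the crystal of a $\g_Y$-module $M'$. Since $\psi(L(\La))<\infty$, we can choose $\Sigma_0$ so large that $\psi(M')\leq t(\La)$.

Cut a path in $B(N\La)$ into $N$ pieces. The pieces with initial direction outside $\Sigma$ come first. Hence $L(N\La)$ is a summand of $\bigoplus_k(M')^{\otimes k}\otimes M^{(N-k)}$ over $\g_Y$, and
\begin{equation*}
\phi(N\La)\leq\sum_{k=0}^Nt(\La)^k\,\psi(M^{(N-k)}).
\end{equation*}
It remains to show that $\limsup_N\psi(M^{(N)})^{1/N}\leq t(\La)$.

{\em Step 2}. The initial direction of a $\g_Y$-highest path for $M^{(N)}$ lies in $P_Y^+$, so it is the least element of its orbit under the Weyl group of $\g_Y$. Thus all the directions of this path lie in $\Sigma_0$. Its break points lie in $\frac1{qN}\Z$ for an integer $q$ depending only on $\Sigma_0$. Therefore the number of constituents $L_Y(N\La-\beta)$ of $M^{(N)}$ is bounded by a polynomial in $N$, and each $\beta=\sum_ib_i\alpha_i$ is supported on a fixed finite set, with $b_i=O(N)$.

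Consider such a constituent with $\psi(-\beta)\neq0$. By Lemma \ref{levi}(1), $L_Y(-\beta)$ occurs in $\bigotimes_{j\in J}L_Y(-\alpha_j)^{\otimes b_j}$. By Lemma \ref{data}(1), $b_j=0$ for $j\in J$ adjacent to $Z$. Then $\g_Z$ acts trivially on this product, so $b_i=0$ for $i\in Z$. For $\ve>0$, define a character of the group of weights vanishing on $Z$ by
\begin{equation*}
\chi_\ve(\eta)=t(\eta^\circ)\prod_{R,k}(x_{R,k}+\ve)^{\mu_R(\eta)_k}.
\end{equation*}
The partitions $\mu_R(-\beta)$ have a bounded number of rows, so $\psi(-\beta)\leq C_\ve\chi_\ve(-\beta)$ by Lemma \ref{schur}. Now $\chi_\ve(-\alpha_{r_k})=(x_{R,k+1}+\ve)/(x_{R,k}+\ve)\leq1$, and $\chi_\ve(-\alpha_j)\to\theta_j\leq1$ as $\ve\to0$. Since $\psi(N\La-\beta)=t(\La)^N\psi(-\beta)$ and $b_j=O(N)$, the required bound follows. \qed

\begin{thm}\label{bijection}
Let $Y$ be admissible. The map $\Theta\mapsto\phi_\Theta$ is a bijection from the dominant convergent Thoma data for $Y$ onto the dimension functions $\phi$ of $\g$ such that $\varrho_\phi(\La)>0$ and $\phi(\La_i)=0$ for $i\in Z$. Its inverse is given by $t(\La)=\varrho_\phi(\La)$ and \eqref{inversion}.
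\end{thm}
\pf If $J$ is empty, this is Lemma \ref{data}(2). Otherwise, $\phi_\Theta$ has the stated properties by Lemma \ref{data} and Proposition \ref{growth}, and it determines $\psi_\Theta$ by the uniqueness in Theorem \ref{descent}. Conversely, given $\phi$, let $\psi$ be as in Theorem \ref{descent}. Since $\psi(\La_i)\leq\phi(\La_i)=0$ for $i\in Z$, we have $\psi=\psi_\Theta$ for some $\Theta$. Then $\phi=\phi_\Theta$, and $\Theta$ is dominant by Proposition \ref{growth}. \qed

\subsection{Main result}
To find $Y$ for a given $\phi$, we have to understand the nodes where the growth rate is zero. If $I$ is a ray and $\phi$ has Thoma parameter $(x,y,\gamma)$, then $\varrho_\phi(\La_{r_k})$ is a positive multiple of $x_1\cdots x_k$ by Lemma \ref{schur}. So all these rates vanish when there are no even variables. The next theorem, proved in Section \ref{sec:rigidity}, says that no other infinite diagram allows this.

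\begin{thm}\label{rigidity}
Let $I$ be arbitrary, and let $\phi$ be a tempered dimension function of $\g$. Let $C\subset I$ be connected. Suppose that $\varrho_\phi(\La_j)=0$ for all $j\in C$, and $\phi(\La_i)>0$ for some $i\in C$. Then $C$ is a ray or is of finite type.
\end{thm}

With this, we can complete the classification.

\begin{thm}\label{main}
Suppose that $I$ has finitely many tails. Then every tempered dimension function of $\g$ is equal to $\phi_\Theta$ for an admissible $Y$ and a dominant convergent Thoma datum $\Theta$ for $Y$. For this $Y$, the datum $\Theta$ is unique.
\end{thm}
\pf Let $\phi$ be given. We construct a cofinite $Y\subset I$ and a tempered dimension function $\psi$ of $\g_Y$ with $\psi(L(\la))=\phi(\la)$, starting from $(Y,\psi)=(I,\phi)$. Call a component $C$ of $Y$ {\em bad} if it is of finite type, or if it is not a ray and $\psi(\La_i)>0$ for some $i\in C$.

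A bad component $C$ has a node $j$ with $\varrho_\psi(\La_j)>0$. This follows from Theorem \ref{rigidity} for $\g_Y$, unless $C$ is of finite type. In that case let $w$ be the longest element of its Weyl group. Take any $j\in C$, and let $j^*\in C$ be such that $\zeta=\La_j+w\La_{j^*}\in P_Y^0$. Then $L_Y(N\zeta)$ occurs in $L_Y(N\La_j)\otimes L_Y(N\La_{j^*})$. So $\varrho_\psi(\La_j)\varrho_\psi(\La_{j^*})\geq\psi(\zeta)$, which is positive because $\psi(\zeta)\psi(-\zeta)=1$.

As long as there is a bad component, we remove such a node $j$ from $Y$, and replace $\psi$ by the function given in Theorem \ref{descent}. This process stops. Otherwise infinitely many nodes would be removed from one tail. But as soon as a node sufficiently far along a tail is removed, the nodes beyond it form a component which is a ray, and this component is never changed again.

At the end $Y$ is admissible, and $\psi=\psi_\Theta$ for some $\Theta$ by Lemma \ref{data}(2). Hence $\phi=\phi_\Theta$, and $\Theta$ is convergent. Let $j\in J$ be not adjacent to $Z$, and let $(Y',\psi')$ be the pair from which $j$ was removed. Then $\varrho_{\psi'}(\La_j)=t(\La_j)$ by construction. As in \eqref{extremal},
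\begin{equation*}
\psi'(N\La_j)=\psi_\Theta(L_{Y'}(N\La_j))\geq t(\La_j)^N\theta_j^N.
\end{equation*}
So $\theta_j\leq1$, and $\Theta$ is dominant. The uniqueness follows from Theorem \ref{bijection}. \qed\vskip 2mm

By Lemma \ref{data}(3), we obtain the following.

\begin{cor}\label{kernel}
In the situation of Theorem \ref{main}, we have $\phi_\Theta(\la)=0$ if and only if either $\la$ does not vanish on $Z$, or some $\om_R$ is of type $(m|n)$ with $\mu_R(\la)_{m+1}>n$.
\end{cor}

\subsection{The category $\mc{O}^{int}_q(m|n)$ of type $D$}
Let $\g=\mf d_\infty$, where $I=\Z_{\geq0}$, $P=\Z\La_0\oplus\bigoplus_{k\geq1}\Z\epsilon_k$, $\alpha_0=-\epsilon_1-\epsilon_2$, and $\alpha_k=\epsilon_k-\epsilon_{k+1}$ for $k\geq1$. The dominant weights are $\ell\La_0+\sum_k\la_k\epsilon_k$, where $\la$ is a partition and $\ell\geq\la_1+\la_2$. We denote this weight by $(\la,\ell)$. The diagram involution replaces $\la_1$ by $\ell-\la_1$.

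By \cite[Theorem 3.9 and Corollary 4.5]{K2}, the character of $L(\la,\ell)$ is the generating function of ortho-symplectic tableaux
\begin{equation*}
S_{(\la,\ell)}=z^\ell\sum_\mu K_{\mu\,(\la,\ell)}\,s_\mu .
\end{equation*}
For $m\geq2$ and $n\geq 1$ finite, the irreducible objects of $\mc{O}^{int}_q(m|n)$ are indexed by the $(\la,\ell)$ with $\la_{m+1}\leq n$. Their characters are the $S_{(\la,\ell)}$ in $m$ even and $n$ odd variables \cite[Theorems 2.1, 4.6 and 5.7]{K2}. We define the dimension functions of this category as in Definition \ref{df:dim}. A dimension function is called {\em trivial} if it is zero whenever $\ell>0$.

\begin{lem}\label{automatic}
Every dimension function $\phi$ of $\mf d_\infty$ is tempered.
\end{lem}
\pf Let $F=L(\La_0)\oplus L(\La_1)$. The group $O(\ell)$ acts on $F^{\otimes\ell}$ commuting with $\mf d_\infty$ \cite{W}. The weight spaces of $SO(2)$ on $F^{\otimes2}$ are $F_0=L(2\La_0)\oplus L(2\La_1)$ and $F_{\pm k}=L((1^k),2)$ for $k\geq1$. Now $F_k\otimes F_l$ is the $(k,l)$-weight space of $GL(2)\subset SO(4)$ on $F^{\otimes4}$. Comparing weight spaces of $GL(2)$, we see that $a_k=\phi(F_k)$ satisfies
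\begin{equation*}
a_k^2=a_ka_{-k}\leq a_0^2,\qquad a_0a_{k+l}\leq a_ka_l\qquad(k,l\geq0).
\end{equation*}
Since $\sum_{k\in\Z}a_k=\phi(F)^2<\infty$, it follows that $a_k$ decays exponentially. The eigenvalues of $D$ on $F_k$ are $O(k^2)$. Hence $\tau(\La_a,\La_b)<\infty$ for $a,b\in\{0,1\}$.

For $i\geq2$, $L(\La_i)^{\otimes2}$ is a summand of a product of four modules $L(\La_a)$ with $a\in\{0,1\}$. If $\kappa$ is the highest weight of this product, then $c_{2\La_i}(\nu)=c_\kappa(\nu)-c_\kappa(2\La_i)\leq c_\kappa(\nu)$. So $\tau(\La_i,\La_i)<\infty$ by \eqref{trace}. \qed

\begin{cor}\label{osp}
Up to the diagram involution, the non-trivial dimension functions of $\mf d_\infty$ are exactly the evaluations of the $S_{(\la,\ell)}$ at $z>0$ and a Thoma parameter $\om$ with $x_1x_2\leq1$ and $y_1<1$. Up to the same involution, those of $\mc{O}^{int}_q(m|n)$ are exactly the evaluations of its irreducible characters at the points
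\begin{equation*}
z>0,\qquad x_1\geq\cdots\geq x_m\geq0,\quad x_1x_2\leq1,\qquad 1>y_1\geq\cdots\geq y_n\geq0 .
\end{equation*}
\end{cor}
\pf Let $\phi$ be a non-trivial dimension function of $\mf d_\infty$. By Lemma \ref{automatic} and Theorem \ref{main}, $\phi=\phi_\Theta$ for an admissible $Y\neq I$. Such a $Y$ is connected and infinite, so it omits $0$ or $1$. After applying the involution, we may assume that $0\notin Y$. Then $\varrho_\phi(\La_0)\geq t(\La_0)>0$, and Theorem \ref{bijection} applies to the ray $I\setminus\{0\}$. For this ray we have $z=t(\La_0)$ and $\theta_0=x_1x_2$. Convergence means $\sum_ks_{(1^{2k})}(\om)<\infty$, that is, $y_1<1$. This proves the first assertion.

By Lemma \ref{levi}(1), $K_{\mu\,(\la,\ell)}\neq0$ implies $\mu\supset\la$. So the weights with $\la_{m+1}>n$ span a tensor ideal, and their characters vanish in $m$ even and $n$ odd variables. Specializing the product of two characters, we find that the tensor product multiplicities of $\mc{O}^{int}_q(m|n)$ are those of $\mf d_\infty$. Hence its dimension functions are those of $\mf d_\infty$ which are zero on this ideal. By Lemma \ref{data}(3), this means $\gamma=x_{m+1}=y_{n+1}=0$. \qed

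\section{Proof of Theorem \ref{rigidity}}\label{sec:rigidity}

Let $\phi$, $C$ and $i$ be as in Theorem \ref{rigidity}. Put $V=L(\La_i)$ and $m_n(\nu)=[V^{\otimes n}:L(\nu)]$. Then
\begin{equation*}
\mathbb{P}_n(\nu)=m_n(\nu)\,\phi(\nu)/\phi(\La_i)^n
\end{equation*}
is a probability measure on $P^+$, whose expectation we denote by $\E_n$. For $j\in I$, let $b_j(n)\in[0,\infty]$ be the expectation of the coefficient of $\alpha_j$ in $n\La_i-\nu$.

If $n=n_1+\cdots+n_N$, then we give a tuple $(\kappa_1,\ldots,\kappa_N,\nu)$ the probability
\begin{equation}\label{coupling}
\frac{\phi(\nu)}{\phi(\La_i)^n}\,\Big[\bigotimes_lL(\kappa_l):L(\nu)\Big]\prod_lm_{n_l}(\kappa_l).
\end{equation}
Then $\nu$ has law $\mathbb P_n$, the $\kappa_l$ are independent with laws $\mathbb P_{n_l}$, and $\sum_l\kappa_l-\nu\in Q_+$. In particular $b_j(n)$ is superadditive in $n$, and we may put
\begin{equation*}
b_j=\lim_{n\to\infty}\frac{b_j(n)}n=\sup_n\frac{b_j(n)}n\in[0,\infty].
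\end{equation*}

\begin{lem}\label{finite speed}
We have $b_i<\infty$.
\end{lem}
\pf By \eqref{c} and \eqref{trace}, $n\,d_i\,b_i(n)\leq\E_n\,c_{n\La_i}(\nu)=\binom n2\tau(\La_i,\La_i)/\phi(\La_i)^2$. \qed\vskip 2mm

This is the only place where temperedness is used. The next lemma shows that a label can grow linearly only at a node with positive growth rate.

\begin{lem}\label{no drift}
If $\varrho_\phi(\La_j)=0$ and $b_j<\infty$, then $\frac1n\,\E_n\langle h_j,\nu\rangle\to0$.
\end{lem}
\pf Suppose not. Then there is $a>0$ such that $\E_p\langle h_j,\kappa\rangle>10ap$ for arbitrarily large $p$. Fix such a $p$ with $pb_j-b_j(p)\leq ap$. Let $k(\kappa)$ be equal to $\langle h_j,\kappa\rangle$ on a finite subset of $P^+$ and to $0$ elsewhere, where the subset is so large that $\E_p\,k(\kappa)>10ap$. Since $k$ has finite support,
\begin{equation}\label{stripped}
\sum_\kappa m_p(\kappa)\,\phi(\kappa-k(\kappa)\La_j)<\infty .
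\end{equation}

Consider \eqref{coupling} with $n_1=\cdots=n_N=p$. Let $d$ be the coefficient of $\alpha_j$ in $\sum_l\kappa_l-\nu$. Its expectation is $b_j(pN)-Nb_j(p)\leq apN$. By Markov's inequality and the law of large numbers, the event
\begin{equation}\label{event}
d\leq4apN,\qquad\sum_lk(\kappa_l)\geq9apN
\end{equation}
has probability at least $1/2$ for large $N$. On this event $e:=\sum_lk(\kappa_l)-2d\geq apN$.

Now take $Y=I\setminus\{j\}$, and apply Lemma \ref{levi}(1) to each factor $L(\kappa_l)$. There are at most $2^{N+d}$ ways of distributing the depth $d$ among the factors. Twisting by multiples of $\La_j$, we obtain
\begin{align*}
&\Big[\bigotimes_lL(\kappa_l):L(\nu)\Big]\\
&\qquad\leq2^{N+d}\Big[L_Y(2\La_j-\alpha_j)^{\otimes d}\otimes\bigotimes_lL_Y(\kappa_l-k(\kappa_l)\La_j):L_Y(\nu-e\La_j)\Big].
\end{align*}
All the factors on the right have highest weights in $P^+$. So if the left side is non-zero, then $\nu-e\La_j\in P^+$ and $\phi(\nu)\leq\phi(e\La_j)\phi(\nu-e\La_j)$. For fixed $\kappa_1,\ldots,\kappa_N$ and $d$ satisfying \eqref{event}, we sum over $\nu$ and use \eqref{domination} to get
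\begin{align*}
&\sum_\nu\Big[\bigotimes_lL(\kappa_l):L(\nu)\Big]\phi(\nu)\\
&\qquad\leq2^{N+d}\,\phi(e\La_j)\,\phi(2\La_j-\alpha_j)^d\prod_l\phi(\kappa_l-k(\kappa_l)\La_j).
\end{align*}

Let $0<\ve<1$. Since $\varrho_\phi(\La_j)=0$, we have $\phi(e\La_j)\leq\ve^e\leq\ve^{apN}$ for large $N$. Multiply the last inequality by $\prod_lm_p(\kappa_l)$, and sum over the $\kappa_l$ and $d$. By \eqref{stripped}, the probability of \eqref{event} is at most $B^N\ve^{apN}$ for large $N$, where $B$ depends on neither $N$ nor $\ve$. For small $\ve$ this tends to $0$, which is a contradiction. \qed\vskip 2mm

We now finish the proof. If $b_j<\infty$, then
\begin{equation*}
\E_n\langle h_j,\nu\rangle=n\delta_{ij}-2b_j(n)+\sum_{k\neq j}|a_{jk}|\,b_k(n).
\end{equation*}
If moreover $j\in C$, then Lemma \ref{no drift} shows that $b_k<\infty$ for all neighbors $k$ of $j$, and that $\sum_ka_{jk}b_k=\delta_{ij}$. Since $C$ is connected, Lemma \ref{finite speed} implies that this holds for all $j\in C$. Thus $(b_k)$ is a non-negative Green function on $C$. Dropping non-positive terms, we get
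\begin{equation}\label{green}
\sum_{k\in C'}a_{jk}b_k\geq\delta_{ij}\qquad(j\in C'\subset C).
\end{equation}

By \cite[Theorem 4.3]{Kac}, an indecomposable matrix $A'$ of affine or indefinite type admits no vector $v\geq0$ with $A'v\geq0$ and $A'v\neq0$. So by \eqref{green}, every finite connected $C'\subset C$ containing $i$ is of finite type. If $C$ is finite, we are done. Otherwise, the list of diagrams of finite type shows that $C$ is a ray, the two-sided diagram of type $A$, or one of $B_\infty$, $C_\infty$, $D_\infty$.

In the last four cases there is a positive vector $(u_j)_{j\in C}$ with $\sum_ju_ja_{jk}=0$ for all $k\in C$. It is the constant vector, or $(1,2,2,\ldots)$, or $(1,1,2,2,\ldots)$, so it takes a constant value $u$ outside a finite set. Along each infinite end of $C$, the sequence $(b_k)$ is non-negative and eventually concave by \eqref{green}. Hence it is eventually non-decreasing. Truncate $C$ far along each end to get a finite set $C'$ containing $i$. For each end, let $l$ be the last node in $C'$ and $l'$ the next node. Then
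\begin{equation*}
0<u_i\leq\sum_{j\in C'}u_j\sum_{k\in C}a_{jk}b_k=\sum_{\text{ends}}u\,(b_l-b_{l'})\leq0,
\end{equation*}
which is absurd. Therefore $C$ is a ray, and Theorem \ref{rigidity} is proved. \qed

\noindent{\small {\em Correction.} The third author of \cite{LLP} is M. Peign\'e; the name is misprinted as ``Peyre'' in Section 1.}

\end{document}
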